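\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Um}{U_{multi}}
\newcommand{\uR}{u_0^{\rm R}}
\DeclareMathOperator{\Lip}{Lip}

\title{Asymptotic behavior toward a general multiwave pattern\\
for the scalar conservation law\\
with arbitrary flux and $p$-Laplacian type viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behavior of bounded solutions of
$u_t+f(u)_x=\mu(|u_x|^{p-1}u_x)_x$ with prescribed far field states, for every
$p>0$ and every continuous flux. The solution converges uniformly to a
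superposition of a rarefaction wave, viscous contact waves and viscous shock
waves, possibly infinitely many, if and only if the initial perturbation has
uniform mean zero. One further condition is needed when a contact wave is part
of an outermost jump of the Riemann solution. It holds automatically for convex
fluxes and for integrable perturbations, and an example shows that it cannot be
dropped. For $p>1$ and a convex flux that is linearly degenerate on an interval,
we also find the optimal uniform decay exponent for $L^q$ perturbations. The
proofs use comparison arguments for the integrated equation.
\end{abstract}

\section{Introduction and main theorems}

We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_t+f(u)_x=\sigma(u_x)_x & (t>0,\ x\in\R),\\
u(0,x)=u_0(x) & (x\in\R),
\end{cases}
\qquad \sigma(s):=\mu|s|^{p-1}s .
\end{equation}
Here $p>0$, $\mu>0$, $f\in C(\R)$ and $u_0\in L^\infty$. We fix far field states
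$u_-<u_+$; the opposite order is reduced to this one by $u\mapsto-u$. Let $\uR$
be the Riemann data, equal to $u_\pm$ for $\pm x>0$, and let $\phi_0:=u_0-\uR$.
The question is whether $u$ approaches a viscous version of the inviscid Riemann
solution, uniformly in $x$, and how fast.

For linear viscosity ($p=1$), Il'in and Ole\u{\i}nik \cite{IO} settled the case
$f''\neq0$. For nonconvex fluxes, Weinberger \cite{We} proved convergence along
rays, and convergence to systems of traveling waves and rarefaction waves was
obtained by Mejai--Volpert \cite{MV}, Henkin \cite{He} and Gasnikov \cite{Ga}.
See \cite{ES} for nonintegrable perturbations of a shock, \cite{HX,XYY} for
periodic perturbations, and \cite{HWZ,KKS} for recent work on a shock attached to
a rarefaction wave. Matsumura and Yoshida \cite{MY1} considered fluxes with
\begin{equation}\label{flux}
f\in C^1(\R),\quad f\text{ affine on }[a,b],\quad
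f\in C^2\text{ and }f''>0\text{ on each of }(-\infty,a],\ [b,\infty),
\end{equation}
in the two cases
\begin{equation}\label{cases}
\text{(A)}\ \ a<u_-<b<u_+,\qquad\qquad \text{(B)}\ \ u_-<a<b<u_+ .
\end{equation}
They proved convergence to a sum of rarefaction waves and a viscous contact wave.

Less is known for nonlinear viscosity. Stability of a single rarefaction wave for
$p>1$ is due to Matsumura and Nishihara \cite{MN}, and local stability of a single
shock to Yoshida \cite{Y3}. For a different, nonsingular viscous flux of growth
$p<1$, rarefaction waves were treated for $p>3/7$ in \cite{MY2} and for $p>1/3$
in \cite{Y4}. The work closest to ours is Yoshida's \cite{Y1}. It proves uniform
convergence to rarefaction waves and a contact wave of Barenblatt type under
\eqref{flux} and \eqref{cases}, for $p>1$, $\phi_0\in L^2$ and
$\partial_xu_0\in L^{p+1}$. The sequel \cite{Y2} gives, in both cases, the uniform
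rate $t^{-1/(3p+1)+\eps}$, and $t^{-1/(2p)+\eps}$ if also $\phi_0\in L^1$.

Our aim is to treat all $p>0$ and all fluxes, including those that produce shocks,
under the weakest possible assumption on $\phi_0$, and then to find the optimal
exponents in the setting of \cite{Y1}.

We first describe the asymptotic state. Let $g$ be the convex envelope of $f$ on
$[u_-,u_+]$. A \emph{facet} is a maximal nondegenerate closed interval $J$ on
which $g$ equals an affine function $\ell_J$. Let $\lambda_J$ be the slope of
$\ell_J$. Up to a countable set, $[u_-,u_+]$ is the disjoint union of
\begin{itemize}
\item the set $\cR$ of states that belong to no facet;
\item the sets $Z_J:=J\cap\{f=g\}$, each of which contains the endpoints of $J$;
\item the components $I$ of $\{f>g\}$. Each $I$ lies in a facet $J$; we write
$\lambda_I:=\lambda_J$, and $k_I$ for the midpoint of $I$.
\end{itemize}
If $Z_J$ has positive Lebesgue measure $|Z_J|$, let $G_J$ be the positive solution of
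\begin{equation}\label{G}
-G''=\Bigl(\frac{\mu(p+1)}{G}\Bigr)^{1/p}\mathbf 1_{Z_J}
\ \text{ in the interior of }J,\qquad G=0\ \text{ on }\partial J
\end{equation}
(see Lemma \ref{lemG}). Otherwise let $G_J:=0$. The rarefaction, contact and shock
profiles are
\begin{gather*}
U^r(\xi):=\bigl|\{k\in\cR: g'(k)<\xi\}\bigr|,\qquad
U^c_J(\xi):=\bigl|\{k\in Z_J:-G_J'(k)<\xi\}\bigr|,\\
U^s_I(\xi):=\Bigl|\Bigl\{k\in I:\int_{k_I}^k\Bigl(\frac{\mu}{f-g}\Bigr)^{1/p}<\xi\Bigr\}\Bigr| .
\end{gather*}
Given shock positions $s_I(t)$, we set
\begin{equation}\label{multi}
\Um(t,x):=u_-+U^r\Bigl(\frac xt\Bigr)
+\sum_JU^c_J\Bigl(\frac{x-\lambda_Jt}{t^{1/(p+1)}}\Bigr)
+\sum_IU^s_I\bigl(x-s_I(t)\bigr).
\end{equation}
For convex $f$ the last sum is empty. Under \eqref{flux}, \eqref{cases} and $p>1$,
this is exactly the pattern of \cite{Y1}. If $J$ contains shocks as well as a set
$Z_J$ of positive measure, the contact wave solves a Stefan-type problem in which
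the shocks act as latent heat, and it is no longer a Barenblatt profile.

We say that $\phi_0$ has \emph{uniform mean zero} if
\begin{equation}\tag{M}
\lim_{L\to\infty}\ \sup_{x\in\R}\ \frac1L\Bigl|\int_x^{x+L}\phi_0(y)\,dy\Bigr|=0 .
\end{equation}
This class contains the bounded functions that lie in some $L^q$ with $q<\infty$,
those that vanish at infinity, the periodic ones of mean zero, and sums of these.
We say that a facet $J$ satisfies the \emph{end condition} (E) if one of
\begin{enumerate}
\item[(i)] $u_+\notin J$;
\item[(ii)] $\int_0^x\phi_0$ is bounded for $x>0$;
\item[(iii)] $f=\ell_J$ on $[u_+-\delta,u_+]$ and $f\ge\ell_J$ on $[u_+,u_++\delta]$,
for some $\delta>0$
\end{enumerate}
holds, and one of the three mirror conditions holds at $u_-$.

The notion of solution is given in Section 3. For the data of \cite{Y1} it yields
the solution constructed there.

\begin{theorem}[Main Theorem]\label{main}
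Let $p>0$, $f\in C(\R)$, $u_-<u_+$ and $u_0\in L^\infty$. Suppose that every facet
with $|Z_J|>0$ satisfies {\rm(E)}. Then the solution of \eqref{eq} satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}|u(t,x)-\Um(t,x)|=0
\end{equation}
for some functions $s_I(t)=\lambda_It+o(t)$ if and only if {\rm(M)} holds. In that
case, if $I$ lies in a facet $J$ satisfying {\rm(E)}, one can take
\begin{equation}\label{pos}
s_I(t)=\lambda_It-G_J'(k_I)\,t^{1/(p+1)}+o\bigl(t^{1/(p+1)}\bigr).
\end{equation}
\end{theorem}

The hypothesis on the facets is automatic in each of three cases: $f$ is convex on
$\R$; $f$ agrees with no affine function on a set of positive measure; or
$\phi_0\in L^1$. Proposition \ref{counter} shows that it cannot be dropped, even
if contact waves may be shifted.

\begin{theorem}[optimal decay exponents]\label{rates}
Let $p>1$, assume \eqref{flux} and \eqref{cases}, and let $\phi_0\in L^q\cap L^\infty$
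with $1\le q<\infty$. Then $\|u(t)-\Um(t)\|_{L^\infty}\le C(1+t)^{-\alpha}$ for
$t>0$, where
\[
\alpha=\frac1{(q+1)p+q-1}\ \text{ in case {\rm(A)}},\qquad
\alpha=\frac1{1+\max\{p,q\}}\ \text{ in case {\rm(B)}}.
\]
For every such $f$, $u_\pm$, $p$ and $q$, the estimate fails with any larger exponent
for some smooth $u_0$ with $\phi_0\in L^q\cap L^\infty$ and $\partial_xu_0\in L^{p+1}$.
\end{theorem}

In case (A), the choices $q=2$ and $q=1$ give the exponents of \cite{Y2} without the
loss of $\eps$. In case (B) they improve $1/(3p+1)$ to $1/\max\{3,p+1\}$, and
$1/(2p)$ to $1/(p+1)$. We do not obtain rates for $p\le1$ or for patterns with shocks.

The proofs compare $u$ with exact solutions and with barriers, and need no estimate
of wave interaction terms. They draw on classical ideas: comparison of steepness by
counting intersections \cite{KPP,Ma}, doubling of the space variable \cite{Kr,AC},
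gradient bounds of Bernstein--Ole\u{\i}nik type, and the Legendre transform in
Hopf's formula \cite{BE}.

Section 2 collects the properties of the profiles. In Section 3 we pass to the
integrated equation and reduce the convergence in Theorem \ref{main} to three
propositions. These are proved in Sections 4, 5 and 6. Theorem \ref{rates} is
proved in Section 7.

\smallskip
{\bf Some Notation.} We write $\theta=\theta(t):=t^{1/(p+1)}$, so that
$\theta'=\theta^{-p}/(p+1)$, and $\kappa:=p\mu^{-1/p}$, so that
$\sigma'(s)s^2=\kappa\sigma(s)^{1+1/p}$ for $s>0$. For a measurable set $A$ we put
$N_A(k):=|A\cap(-\infty,k)|$. This function is nondecreasing and $1$-Lipschitz.
The letter $C$ denotes positive constants independent of $t$ and $x$.

\section{Preliminaries}

We begin with the contact profile and a smooth approximation of it.

\begin{lemma}\label{lemG}
Let $J=[a,b]$ be a facet. If $|Z_J|>0$, then \eqref{G} has exactly one solution
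$G_J\in C(J)\cap W^{2,\infty}_{\rm loc}(a,b)$ that is positive in $(a,b)$, and it is
concave. For any facet and any $\eps>0$ there is $K_\eps$ such that, for each
$K\ge K_\eps$, some $H=G^{\eps,K}\in C^2(J)$ satisfies
\begin{equation}\label{GK}
H''<0,\qquad \mu|H''|^{-p}=\frac H{p+1}+K(f-\ell_J),\qquad |H-G_J|\le2\eps\qquad\text{on }J.
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$ put $\Phi_K(k,y):=\mu^{1/p}\bigl(\frac y{p+1}+K(f-\ell_J)(k)\bigr)^{-1/p}$.
Its limit $\Phi_\infty$ as $K\to\infty$ is the right-hand side of \eqref{G} with $G=y$.
For $0<K\le\infty$ consider
\[
-H''=\Phi_K(k,H),\qquad H(a)=H(b)=\eps .
\]
Since $\Phi_K$ is nonnegative and bounded for $y\ge\eps$, Schauder's theorem gives a
solution $G^{\eps,K}\ge\eps$, bounded in $W^{2,\infty}$ uniformly in $K$.

Since $\Phi_K$ is nonincreasing in $y$, the difference of two solutions is convex
where it is positive and concave where it is negative. This gives uniqueness, also
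for \eqref{G}, and it gives $0\le G^{\eps,K}-G^{\eps',K}\le\eps-\eps'$ for $\eps'<\eps$.
By compactness, dominated convergence and uniqueness, $G^{\eps,K}\to G^{\eps,\infty}$
uniformly as $K\to\infty$. As $\eps\to0$, $G^{\eps,\infty}$ converges to a concave
function $G$ with $G\le G^{\eps,\infty}\le G+\eps$.

If $|Z_J|=0$, then $G=0$. If $|Z_J|>0$, then $G\not\equiv0$, since otherwise
$-(G^{\eps,\infty})''\ge(\mu(p+1)/\eps)^{1/p}\mathbf 1_{Z_J}$ would force
$\max G^{\eps,\infty}\to\infty$. Hence $G>0$ in $(a,b)$, and $G$ solves \eqref{G}.
\end{proof}

The profiles $U^r$, $U^c_J$, $U^s_I$ increase from $0$ to $|\cR|$, $|Z_J|$, $|I|$, and
they are continuous. Indeed, $g'$ takes each value at most once on $\cR$, and
$G_J''<0$ a.e.\ on $Z_J$. Consider the convex functions
\[
\Gamma(\xi):=\max_{u_-\le k\le u_+}\bigl(k\xi-g(k)\bigr),\qquad
\Gamma_J(\xi):=\max_{k\in J}\bigl(k\xi+G_J(k)\bigr).
\]
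Wherever their derivatives exist, they are the unique maximizers. Therefore
\begin{equation}\label{NGamma}
N_\cR(\Gamma')=U^r,\qquad N_{Z_J}(\Gamma_J')=U^c_J .
\end{equation}
For $I=(c,d)$, the function $S:=c+U^s_I$ is $C^1$ and solves $\sigma(S')=(f-g)(S)$
with $S(0)=k_I$.

If $Z_J=J=[a,b]$, then $G_J$ is symmetric by uniqueness, and $U:=a+U^c_J$ is the
inverse of $-G_J'$, extended by constants. It is $C^1$, and
\begin{equation}\label{U}
(p+1)\sigma(U')=G_J(U),\qquad U(0)=\tfrac12(a+b).
\end{equation}
Differentiation gives $(p+1)\sigma(U')'=-\xi U'$. For $p\ne1$ this is the Barenblatt
profile $U'=(A-B\xi^2)_+^{1/(p-1)}$, where $B=\frac{p-1}{2\mu p(p+1)}$ and $A$ is
fixed by $\int U'=b-a$. For $p=1$, $U'$ is Gaussian. If $p>1$, then $G_J\in C^1(J)$,
because $G_J^{-1/p}$ is integrable.

The next lemma will turn weak convergence into uniform convergence.

\begin{lemma}\label{polya}
Let $z_n\in C(\R)$ satisfy $z_n(x)\le z_n(y)+\eps_n$ for $x<y$, where $\eps_n\to0$.
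\begin{enumerate}
\item[(1)] If primitives of $z_n$ converge pointwise to a convex function $F$, then
$z_n\to F'$ wherever $F'$ exists.
\item[(2)] Let $A$ be bounded and measurable. If $N_A(z_n)$ converges on a dense set to
a continuous function with limits $0$ at $-\infty$ and $|A|$ at $+\infty$, then it
converges uniformly on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), up to $\eps_n$ the value $z_n(x)$ lies between the averages of $z_n$ over
$(x-h,x)$ and over $(x,x+h)$. Let $n\to\infty$ and then $h\to0$. For (2), cut $\R$ at
finitely many points of the dense set so that the limit varies by at most $\delta$ on
each piece. Then use $0\le N_A\le|A|$ and $N_A(z_n(x))\le N_A(z_n(y))+\eps_n$ for $x<y$.
\end{proof}

\section{Reformulation of the problem}

We write $u=w_x$ and consider the integrated problem
\begin{equation}\label{w}
w_t+f(w_x)=\sigma(w_{xx}),\qquad w(0,x)=w_0(x):=\int_0^xu_0 ,
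\end{equation}
in the viscosity sense. We use the following two known results.

\emph{Comparison} \cite[Theorem 2.1]{GGIS}. Let $f$ be continuous and $\mu\ge0$. If a
subsolution and a supersolution of \eqref{w} are uniformly continuous on
$[t_0,T]\times\R$ and ordered at $t=t_0$, then they remain ordered.

\emph{Hopf's formula} \cite{BE}. For $\mu=0$ and $w_0=\max(u_-x,u_+x)$, the solution is
$\max_{u_-\le k\le u_+}(kx-tf(k))$, which equals $t\,\Gamma(x/t)$.

The \emph{regularized problems} are obtained by replacing $f$ with its mollifications
$f_n$, $\sigma$ with $\sigma_n(s):=\mu(s^2+1/n)^{(p-1)/2}s$, and $u_0$ with smooth data
having bounded derivatives. Their solutions $w^n$ and $u^n=w^n_x$ satisfy
\begin{equation}\label{L}
\cL_nu^n=\cL_nw^n_t=0,\qquad
\cL_n:=\partial_t+f_n'(u^n)\partial_x-\sigma_n'(u^n_x)\partial_x^2 .
\end{equation}
The maximum principle bounds $u^n$ and $w^n_t=\sigma_n(u^n_x)-f_n(u^n)$, hence also
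$u^n_x$. So each regularized problem is uniformly parabolic, and it has a global smooth
solution with derivatives bounded on finite time intervals \cite{LSU}.

\begin{lemma}\label{wp}
Let $u_0$ take values in a compact interval $\cK$. Then \eqref{w} has a unique viscosity
solution that is uniformly continuous on each $[0,T]\times\R$. It is Lipschitz in $x$,
$u:=w_x$ takes values in $\cK$, and with $C=C(\cK)$,
\begin{equation}\label{mod}
|w(t+h,x)-w(t,x)|\le C\delta+h\bigl(\max_\cK|f|+\sigma(C/\delta)\bigr)\qquad(h,\delta>0).
\end{equation}
If the data converge weakly$^*$ in $L^\infty$ and the viscosity coefficients converge to
some $\mu\ge0$, then the functions $w$ converge locally uniformly to the solution of
the limit problem. The same is true along the regularized problems as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $u_0$ be Lipschitz and mollify it. By \eqref{L}, the functions $u^n$, $u^n_x$ and
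$w^n_t$ are bounded uniformly in $n$. A limit of $w^n$ is a viscosity solution with
$|w_t|\le\max_\cK|f|+\sigma(\Lip u_0)$. For general $u_0$, mollification at scale
$\delta$ changes $w_0$ by at most $C\delta$ and makes $\Lip u_0\le C/\delta$. Comparison
then gives existence, uniqueness and \eqref{mod}. The regularized problems satisfy the
analogous estimate. The convergence statements follow from the Arzel\`a--Ascoli theorem,
the stability of viscosity solutions, and uniqueness.
\end{proof}

We call $u=w_x$ \emph{the solution} of \eqref{eq}. By Proposition \ref{P1} below it is
Lipschitz in $x$ for $t>0$ and solves \eqref{eq} in distributions. The solution of
\cite[Section 3]{Y1} is a limit of solutions of the same regularized equations, so it
coincides with ours.

For an affine function $\ell(k)=\lambda k+\ell(0)$, the function $w(t,x+\lambda t)+\ell(0)t$
solves \eqref{w} with flux $f-\ell$. We refer to this as \emph{subtracting $\ell$}. Also,
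$-u(t,x)$ solves \eqref{eq} with flux $-f(-k)$, and $-u(t,-x)$ solves it with flux $f(-k)$.

Write $V\succ W$ if a primitive $z$ of $V-W$ is quasiconvex, that is,
$z(x_2)\le\max\{z(x_1),z(x_3)\}$ whenever $x_1<x_2<x_3$. For continuous $V,W$ this means
that there are no points $x<y$ with $V(x)>W(x)$ and $V(y)<W(y)$.

\begin{lemma}\label{cross}
Let $u,v$ be solutions with bounded data $u_0,v_0$.
\begin{enumerate}
\item[(1)] If $u_0\le v_0$, then $u\le v$.
\item[(2)] If $u_0\le v_0$ for $x<x_0$ and $u_0\ge v_0$ for $x>x_0$, then $u(t)\succ v(t)$
for all $t>0$.
\item[(3)] Let $V,W$ be continuous, with $W$ strictly increasing near $0$ and $V(0)=W(0)$.
If $V\succ W(\cdot-h)$ for all $h$, then $V\ge W$ for $x>0$ and $V\le W$ for $x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conclusions of (1) and (2) survive locally uniform convergence of primitives. So we
may work with the regularized problems, approximating the data so that the sign
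conditions are kept. Then $z=u^n-v^n$ solves a linear uniformly parabolic equation with
bounded coefficients, and (1) is the maximum principle.

For (2) we use the classical argument of \cite{Ma}. Suppose $z(t,x)>0>z(t,y)$. By the
maximum principle, these two points are joined to the initial line by paths in
$[0,t]\times\R$ along which $z>0$ and $z<0$ respectively. The paths are disjoint, so they
keep their initial order. Hence $y<x$.

For (3), small $h>0$ gives $V(0)>W(-h)$, and so $V\ge W(\cdot-h)$ for $x>0$. Let $h\to0$.
The case $x<0$ is symmetric.
\end{proof}

In particular, nondecreasing data give nondecreasing solutions. The convergence in
Theorem \ref{main} rests on the following three propositions.

\begin{proposition}[uniform estimates I]\label{P1}
Let $u_0$ take values in a compact interval $\cK$. Then $u(t)$ is Lipschitz for $t>0$, and
almost everywhere
\[
-\max_\cK f-C\theta^{-p}\ \le\ w_t=\sigma(u_x)-f(u)\ \le\ -\min_\cK f+C\theta^{-p},
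\]
where $C$ depends only on $p$, $\mu$ and an upper bound for $|\cK|$.
\end{proposition}

\begin{proposition}[uniform estimates II]\label{P2}
Under {\rm(M)} there is a function $\eps(t)\to0$ such that
\[
u_--\eps(t)\le u(t,x)\le u_++\eps(t),\qquad u(t,x)\le u(t,y)+2\eps(t)\quad(x<y).
\]
\end{proposition}

\begin{proposition}[convergence of each wave]\label{P3}
Under {\rm(M)} the following hold as $t\to\infty$, uniformly in $x$.
\begin{enumerate}
\item[(1)] $N_\cR(u(t,x))-U^r(x/t)\to0$.
\item[(2)] $N_{Z_J}(u(t,x))-U^c_J\bigl((x-\lambda_Jt)/\theta\bigr)\to0$ for each facet
satisfying {\rm(E)}.
\item[(3)] $N_I(u(t,x))-U^s_I(x-s_I(t))\to0$ for each $I$, where $s_I(t)$ is any point with
$u(t,s_I(t))=k_I$. Moreover $s_I(t)=\lambda_It+o(t)$, and \eqref{pos} holds if the facet
containing $I$ satisfies {\rm(E)}.
\end{enumerate}
\end{proposition}

We record two facts for later use. First, (M) is equivalent to
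\begin{equation}\label{Mdelta}
M(\delta):=\sup_{x<y}\Bigl\{\Bigl|\int_x^y\phi_0\Bigr|-\delta(y-x)\Bigr\}<\infty
\qquad\text{for all }\delta>0 .
\end{equation}
Second, (M) and \eqref{mod} give $w(t,x)/x\to u_\pm$ as $x\to\pm\infty$. So for $t>0$ and
$u_-<k<u_+$ the infimum
\[
m(t,k):=\inf_x\bigl(w(t,x)-kx\bigr)
\]
is attained, at a point where $u=k$. By Proposition \ref{P1}, $m$ is Lipschitz in $t\ge1$,
uniformly in $k$. Evaluating $w$ at later times at a minimizer shows that, for continuous
$\Psi$,
\begin{equation}\label{mt}
w_t\le\Psi(t,u)\quad\Longrightarrow\quad m_t(t,k)\le\Psi(t,k)\ \text{ for a.e. }t .
\end{equation}

\section{Uniform estimates I}

Proposition \ref{P1} follows from a barrier that bounds the gradient by a function of
$t$ and $u$. The same barrier is used in Section 7.

\begin{lemma}\label{barrier}
Let $u(t_0)$ be Lipschitz, with values in a compact subset of the interior of a compact
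interval $\cK$. Let $\Psi$ and $\Psi_t$ be continuous on $[t_0,\infty)\times\cK$, and let
$\Psi(t,\cdot)$ be concave with absolutely continuous derivative. Assume that $Q:=f+\Psi$
is positive, that $\sigma(\Lip u(t_0))\le\min_\cK Q(t_0,\cdot)$, and that
\begin{equation}\label{super}
\Psi_t-\kappa Q^{1+1/p}\Psi_{kk}\ge0\qquad\text{for all $t$ and a.e. $k$.}
\end{equation}
Then $w_t\le\Psi(t,u)$ and $\sigma(u_x)\le Q(t,u)$ for $t>t_0$.
\end{lemma}

\begin{proof}
Fix $T>t_0$ and $\eta>0$. Let $\hat\Psi$ be $\eta(1+t-t_0)$ plus a mollification of $\Psi$
in $k$. By hypothesis $-\Psi_{kk}\ge(-\Psi_t)_+/(\kappa Q^{1+1/p})$, and the right-hand
side is continuous. So for a fine enough mollification we have, for $t\le T$ and $k$ in
the convex hull of the range of $u(t_0)$,
\[
\hat\Psi\ge\Psi+\eta/2,\qquad\hat\Psi_{kk}\le0,\qquad
\hat\Psi_t-\kappa Q^{1+1/p}\hat\Psi_{kk}\ge\eta/2 .
\]
Solve the regularized problems with mollifications of $u(t_0)$ as data, and put
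$P:=w^n_t-\hat\Psi(t,u^n)$. For large $n$ we have $P\le0$ at $t=t_0$. Where $P>0$, we have
$\sigma_n(u^n_x)\ge Q(t,u^n)$. There $u^n_x$ lies in a fixed compact subset of $(0,\infty)$,
and hence
\[
\sigma_n'(u^n_x)(u^n_x)^2=\kappa\sigma_n(u^n_x)^{1+1/p}+o(1)\ge\kappa Q^{1+1/p}-o(1).
\]
By \eqref{L}, $\cL_nP=-\hat\Psi_t+\sigma_n'(u^n_x)(u^n_x)^2\hat\Psi_{kk}\le0$ on $\{P>0\}$ for
large $n$. The maximum principle gives $P\le0$. Since $u^n\to u$ locally uniformly, we
conclude by letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{lemma}\label{oleinik}
Let $u_0$ take values in a compact subset of the interior of $\cK$. Let
$\tilde f\in C^{1,1}(\cK)$ satisfy $\tilde f\le f$ and $\tilde f''\ge\nu>0$ a.e. Then
\[
w_t\le\mu(\nu t)^{-p}-\tilde f(u),\qquad \sigma(u_x)\le\mu(\nu t)^{-p}+(f-\tilde f)(u).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{oleinik} and Proposition \ref{P1}]
First let $u_0$ be Lipschitz. The function $\Psi:=\mu(\nu(t+\tau))^{-p}-\tilde f(k)$
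satisfies \eqref{super}, and it satisfies the initial condition of Lemma \ref{barrier}
for small $\tau>0$. This proves Lemma \ref{oleinik} for such data.

Take $\tilde f(k):=\min_\cK f+\frac\nu2\bigl((k-k_0)^2-|\cK|^2\bigr)$ with $k_0\in\cK$, and
choose $\nu=\theta^{-p}$ at the time considered. This gives
$w_t\le-\min_\cK f+C\theta^{-p}$, and the same bound for $\sigma(u_x)-f(u)$. The requirement
that the range lie in the interior of $\cK$ is removed by enlarging $\cK$ slightly and
using the continuity of $f$. The lower bounds follow by considering $-u$.

These bounds do not involve $\Lip u_0$. So if we mollify general data, the solutions
converge locally uniformly for $t>0$ by Lemma \ref{wp}, and all the inequalities pass to
the limit. Finally, $w_t$ and $w_{xx}$ are locally bounded for $t>0$. Hence $w$ has a
second order parabolic expansion almost everywhere, and \eqref{w} holds at every such point.
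\end{proof}

\section{Uniform estimates II}

The next estimate has constants that do not depend on the flux.

\begin{lemma}\label{double}
Let $u,v$ be solutions with bounded data. Assume either that $v$ is constant, or that
$p\ge1$, $f$ is convex and $v_0$ is nondecreasing. Let $M>0$ and $\delta\ge0$. If
\begin{equation}\label{osc}
\Bigl|\int_x^y(u-v)(t,\xi)\,d\xi\Bigr|\le M+\delta(y-x)\qquad\text{for all }x<y
\end{equation}
holds at $t=0$, then it holds for all $t>0$, and
\[
\|u(t)-v(t)\|_{L^\infty}\le\delta+C(p,\mu)\bigl(M^{p+1}/t\bigr)^{1/(2p)} .
\]
\end{lemma}

\begin{proof}
By the symmetry $u\mapsto-u(t,-x)$ it suffices to prove the upper bounds. We work on
$0\le t\le T$ with the regularized problems and mollified data, which keep all the
hypotheses, and we omit the index $n$ on the solutions. Let $z$ be the difference of the
integrated solutions. Then
\[
z_t=-\bigl[f_n(v+z_x)-f_n(v)\bigr]+\bigl[\sigma_n(v_x+z_{xx})-\sigma_n(v_x)\bigr].
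\]
For a function $\omega(t,r)$ with $\omega_r\ge0$ and $\omega_{rr}\le0$, put
$D(t,x,y):=z(t,y)-z(t,x)-\omega(t,y-x)$ for $x<y$. We have
\[
z_x(y)=\omega_r+D_y,\quad z_x(x)=\omega_r-D_x,\quad
z_{xx}(y)=\omega_{rr}+D_{yy},\quad z_{xx}(x)=-\omega_{rr}-D_{xx}.
\]
By the mean value theorem, there are bounded coefficients $a_i\ge0$ and $b_i$ such that
\begin{align*}
D_t-a_1D_{xx}&-a_2D_{yy}-b_1D_x-b_2D_y\\
={}&-\omega_t-\bigl[f_n(v(y)+\omega_r)-f_n(v(y))\bigr]+\bigl[f_n(v(x)+\omega_r)-f_n(v(x))\bigr]\\
&+\bigl[\sigma_n(v_x(y)+\omega_{rr})-\sigma_n(v_x(y))\bigr]
-\bigl[\sigma_n(v_x(x)-\omega_{rr})-\sigma_n(v_x(x))\bigr].
\end{align*}
The two flux terms cancel if $v$ is constant. In the other case their sum is nonpositive,
by convexity and $v(x)\le v(y)$. The last line is at most $-c|\omega_{rr}|^p$ with
$c=c(p,\mu)>0$. For $p\ge1$ this follows from $\sigma_n'(s)\ge\mu|s|^{p-1}$. For constant
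$v$ it holds for large $n$, provided $|\omega_{rr}|$ is zero or bounded away from zero.
So $D$ obeys the maximum principle whenever $\omega_t+c|\omega_{rr}|^p\ge0$.

The choice $\omega=M+\delta r$ proves \eqref{osc}. Next, on $0<r<\rho(t)$, take
\[
\omega=\delta r+M\Bigl(\frac{2r}\rho-\frac{r^2}{\rho^2}\Bigr),\qquad
\rho(t)^{2p}=\rho_0^{2p}+c'M^{p-1}t .
\]
Then $\omega_t\ge-M\rho'/(2\rho)$ and $|\omega_{rr}|=2M/\rho^2$, so the condition holds for
small $c'=c'(p,\mu)$. We have $D=0$ on $r=0$, and $D\le0$ on $r=\rho$ by \eqref{osc}. Also
$D\le0$ at $t=0$ if $\rho_0\|u_0-v_0\|_{L^\infty}\le M$. Hence $D\le0$. Letting $n\to\infty$
and then $y\downarrow x$ gives $u-v\le\delta+2M/\rho(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $v^k$ be the solution with data $k+\phi_0$. By \eqref{Mdelta} and Lemma \ref{double},
$\|v^k(t)-k\|_{L^\infty}\le\eps(t)$ for a function $\eps(t)\to0$ that is independent of $k$.
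Since $u_0-v^k(0)=\uR-k$, Lemma \ref{cross} gives $v^{u_-}\le u\le v^{u_+}$, and
$u(t)\succ v^k(t)$ for $u_-<k<u_+$. The first assertion follows.

Suppose $x<y$ and $u(t,x)>u(t,y)+2\eps(t)$. Choose $k$ with
$u(t,y)+\eps(t)<k<u(t,x)-\eps(t)$. Then $u_-<k<u_+$, $u(t,x)>v^k(t,x)$ and
$u(t,y)<v^k(t,y)$. This contradicts $u(t)\succ v^k(t)$.
\end{proof}

\section{Asymptotic behavior}

We prove the three parts of Proposition \ref{P3}, on the scales $t$, $\theta$ and $1$
respectively. By Proposition \ref{P2}, Lemma \ref{polya} applies to any increasing affine
rescaling of $u(t,\cdot)$ as $t\to\infty$.

\begin{proof}[Proof of Proposition \ref{P3} (1)]
The function $w(Lt,Lx)/L$ solves \eqref{w} with viscosity coefficient $\mu L^{-p}$. By (M),
its data $u_0(L\,\cdot)$ converge weakly$^*$ to $\uR$ as $L\to\infty$. Lemma \ref{wp} and
Hopf's formula give $w(t,t\xi)/t\to\Gamma(\xi)$. Hence
\begin{equation}\label{rays}
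u(t,t\xi)\to\Gamma'(\xi)\qquad\text{wherever }\Gamma'\text{ exists}.
\end{equation}
Now use \eqref{NGamma} and Lemma \ref{polya} (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3} (2)]
Let $J=[a,b]$ and subtract $\ell_J$. Then $f\ge0$ on $[u_-,u_+]$, and its zero set there is
$Z_J$. By Lemma \ref{polya} and \eqref{NGamma}, it suffices to prove that for each fixed $\xi$,
\begin{equation}\label{diff}
w(t,\theta\xi)/\theta\to\Gamma_J(\xi).
\end{equation}

For $H\in C^2([k_1,k_2])$ with $H''<0$, define
\[
W(t,x):=\max_{k_1\le k\le k_2}\bigl(kx+\theta H(k)\bigr).
\]
For $t>0$ this function is $C^1$ and convex in $x$. If $k$ is the maximizer, then $W_x=k$
and $W_t=\theta^{-p}H(k)/(p+1)$. We have $W_{xx}=1/(\theta|H''(k)|)$ where $k_1<k<k_2$, and
$W$ is affine in $x$ on the two remaining half-lines. At the two junctions, a test function
touching from above has nonnegative second derivative in $x$, and one touching from below
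has nonpositive second derivative. Therefore $W$ is a supersolution of \eqref{w} as long as
\begin{equation}\label{ineq}
\frac H{p+1}+\theta^pf\ \ge\ \mu|H''|^{-p}\qquad\text{on }[k_1,k_2].
\end{equation}
It is a subsolution if the reverse inequality holds and also $H(k_i)\le0=f(k_i)$ for $i=1,2$.

\emph{Lower bound.} Fix $\eps>0$. We choose $k_1<k_2$ in $Z_J$, within $\eps$ of $a$ and $b$,
such that $G_J(k_i)\le\eps$ and $w_0\ge\max(k_1x,k_2x)-C$. Under (i) or (ii) we take $k_2=b$.
Otherwise (iii) holds, and we take $k_2$ slightly below $b=u_+$. The choice of $k_1$ is
symmetric. For large $T$ put $H:=G^{\eps,K}-3\eps$ with $K=\theta(T)^p$. By \eqref{GK}, $W$ is
a subsolution for $t\le T$. Hence $w(T)\ge W(T)-C$ with $C$ independent of $T$, and
\[
\liminf_{T\to\infty}\frac{w(T,\theta(T)\xi)}{\theta(T)}
\ge\max_{k_1\le k\le k_2}\bigl(k\xi+G_J(k)\bigr)-5\eps .
\]
The right-hand side tends to $\Gamma_J(\xi)$ as $\eps\to0$.

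\emph{Upper bound.} Put $K:=K_\eps$ and $H:=G^{\eps,K}+\eps$ on $J$. Extend $H$ to a $C^2$
function on $\R$ with $H''<0$, so concave outside $J$ that
\[
\sup_{k\in\R}\bigl(k\xi+H(k)\bigr)\le\Gamma_J(\xi)+4\eps .
\]
By \eqref{GK}, the inequality $H/(p+1)+Kf>\mu|H''|^{-p}$ holds on $J$, and so on an open
interval $J'\supset J$. We now choose $k_2$.
\begin{itemize}
\item Under (i), $f>0$ on $(b,u_+]$. We take $k_2>u_+$ such that $f>0$ on $(b,k_2]$.
\item Under (iii), we take $k_2>u_+$ in $J'$ such that $f\ge0$ on $[u_+,k_2]$.
\item Otherwise (ii) holds, and we take $k_2=u_+=b$.
\end{itemize}
Choose $k_1$ symmetrically. Then $f\ge0$ on $[k_1,k_2]$, $f>0$ on the compact set
$[k_1,k_2]\setminus J'$, and $w_0\le\max(k_1x,k_2x)+C$. So \eqref{ineq} holds for all $t$
beyond some $T_0$, and $w(T_0)\le W(T_0)+C$ by \eqref{mod}. Comparison gives
$\limsup w(t,\theta\xi)/\theta\le\Gamma_J(\xi)+4\eps$. This proves \eqref{diff}.
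\end{proof}

\begin{proof}[Proof of Proposition \ref{P3} (3)]
Let $I=(c,d)\subset J$ and subtract $\ell_J$. The function $\Gamma'$ jumps across $J$ at
$\xi=0$, so \eqref{rays} and Proposition \ref{P2} give $s_I(t)=o(t)$. Likewise $G_J$ is affine
on $I$, so $\Gamma_J'$ jumps across $I$ at $\xi=-G_J'(k_I)$, and \eqref{diff} gives \eqref{pos}.

It remains to identify the profile. Put $S:=c+U^s_I$, so that $\sigma(S')=f(S)$. Since $f\ge0$
on $[u_-,u_+]$, Proposition \ref{P2} and Proposition \ref{P1}, applied from large initial
times, give
\begin{equation}\label{eta}
w_t=\sigma(u_x)-f(u)\le\eta(t),\qquad 0\le\eta(t)\to0 .
\end{equation}

\emph{Step 1: a sequence of almost stationary times.} Let $c<k'<k<k''<d$. Comparison with the
affine solutions of slopes $k'$ and $k''$ gives $m(t,k)\ge-t\max\{f(k'),f(k'')\}-C$. Since
$f(c)=f(d)=0$, it follows that $\liminf m(t,k)/t\ge0$. By \eqref{mt} and \eqref{eta},
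\[
\frac1T\int_1^T|m_t(t,k)|\,dt\le\frac1T\Bigl(2\int_1^T\eta\,dt-m(T,k)+m(1,k)\Bigr),
\]
so the left-hand side tends to $0$. Let $\{k_j\}$ be a dense sequence in $I$ containing $k_I$.
The time average of $\sum_j2^{-j}|m_t(t,k_j)|$ also tends to $0$. Hence there are times
$t_n\to\infty$ such that
\begin{equation}\label{good}
\sup_{0\le t\le1}|m(t_n+t,k_j)-m(t_n,k_j)|\to0\qquad\text{for every }j .
\end{equation}

\emph{Step 2: convergence along this sequence.} Let $x_n$ minimize $w(t_n,x)-k_Ix$. Along a
subsequence, $u(t_n,x_n+\cdot)$ converges locally uniformly to a nondecreasing Lipschitz
function $V$ with $V(0)=k_I$. By Lemma \ref{wp}, $w(t_n+t,x_n+x)-w(t_n,x_n)$ converges to the
solution $\bar w$ with data $\int_0^xV$. By \eqref{eta}, $\bar w$ is nonincreasing in $t$.

By \eqref{good}, $\bar w(t,x)\ge k_Ix$ for $0\le t\le1$. So $V$ is not constant, since
otherwise $\bar w=k_Ix-f(k_I)t$ with $f(k_I)>0$. If $k_j$ lies in the interior of the range of
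$V$, then by Proposition \ref{P2} the minimizers of $w(t_n,x_n+x)-k_jx$ stay bounded. Hence
\eqref{good} shows that, for $0\le t\le1$, $\bar w(t,\cdot)$ lies above the tangent line of
slope $k_j$ to the convex function $\bar w(0,\cdot)$.

On the open interval $\Omega:=\{V\in I\}$, the supremum of these tangent lines is
$\bar w(0,\cdot)$. Thus $\bar w$ is independent of $t$ on $[0,1]\times\Omega$, and
$\sigma(V')=f(V)$ a.e.\ in $\Omega$. Separation of variables gives $V=S$ on $\Omega$, and
$\Omega=\{S\in I\}$.

\emph{Step 3: propagation to later times.} For $0<\nu<f(k_I)$, let $(c_\nu,d_\nu)$ be the
component of $I\cap\{f>\nu\}$ that contains $k_I$. Let $S_\nu$ be the nondecreasing profile
from $c_\nu$ to $d_\nu$ with $\sigma(S_\nu')=f(S_\nu)-\nu$ and $S_\nu(0)=k_I$. It is a
stationary solution of \eqref{eq}, and $S_\nu\to S$ pointwise as $\nu\to0$.

Choose $y_1<0<y_2$ with $c<S(y_1)<c_\nu$ and $d_\nu<S(y_2)<d$. Define $\tilde u_n$ to be
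$S(\cdot-x_n)$ on $[x_n+y_1,x_n+y_2]$ and $u(t_n)$ elsewhere. By Step 2,
$\rho_n:=\|\tilde u_n-u(t_n)\|_{L^1}\to0$. By Step 2 and Proposition \ref{P2}, for large $n$
we have $\tilde u_n<c_\nu$ to the left of this interval and $\tilde u_n>d_\nu$ to the right of
it. Inside the interval, $\tilde u_n$ has a strictly larger derivative than any translate of
$S_\nu$ at each point where they meet. So $\tilde u_n-S_\nu(\cdot-h)$ changes sign exactly
once, from negative to positive, for every $h$.

Apply Lemma \ref{cross} (2) to the solution that starts from $\tilde u_n$ at time $t_n$. By
comparison, its primitive stays within $\rho_n$ of $w$. Consequently, for all $t\ge t_n$ and
all $h$, a primitive $z$ of $u(t)-S_\nu(\cdot-h)$ satisfies
\begin{equation}\label{qc}
z(\xi_2)\le\max\{z(\xi_1),z(\xi_3)\}+2\rho_n\qquad(\xi_1<\xi_2<\xi_3).
\end{equation}

\emph{Step 4: conclusion.} Let $V_*$ be a locally uniform limit of $u(t,s_I(t)+\cdot)$ along
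any sequence $t\to\infty$. By \eqref{qc}, $V_*\succ S_\nu(\cdot-h)$ for all $h$ and $\nu$.
Using Lemma \ref{cross} (3) and letting $\nu\to0$, we get $V_*\ge S$ for $x>0$ and $V_*\le S$
for $x<0$.

On the other hand, \eqref{eta} gives $\sigma(V_*')\le f(V_*)$. By separation of variables,
$\min\{V_*,d\}\le S$ for $x>0$ and $\max\{V_*,c\}\ge S$ for $x<0$. Therefore $N_I(V_*)=U^s_I$.
The limit is the same for all sequences, and Lemma \ref{polya} (2) makes the convergence uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (M). By Proposition \ref{P2},
\[
\Bigl|u-u_--N_\cR(u)-\sum_JN_{Z_J}(u)-\sum_IN_I(u)\Bigr|\le\eps(t).
\]
We compare with \eqref{multi} term by term. The terms with $|Z_J|=0$ vanish. Every other
difference tends to $0$ uniformly, by Proposition \ref{P3}, and is bounded by $|\cR|$, $|Z_J|$
or $|I|$. These bounds have sum $u_+-u_-$. So dominated convergence gives \eqref{conv}.

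Conversely, assume \eqref{conv} and let $\delta>0$. Since $\Um(t,\pm\infty)=u_\pm$, there is $T$
such that $|u(T)-\uR|\le\delta$ outside a bounded interval. By \eqref{mod}, $w(T)-w_0$ is
bounded. Hence $M(\delta)<\infty$.
\end{proof}

The following example shows the role of the end condition.

\begin{proposition}\label{counter}
Let $p>0$, $u_-=0$, $u_+=1$ and $f(u)=-(u-1)_+^2$, so that $\Um=U(x/\theta)$ with $U$ as in
\eqref{U}. There are bounded data with $u_0(x)\to u_\pm$ as $x\to\pm\infty$ such that
\[
\limsup_{t\to\infty}\ \inf_{h\in\R}\ \sup_{x\in\R}
\bigl|u(t,x)-U\bigl((x-h)/\theta\bigr)\bigr|\ge\tfrac14 .
\]
\end{proposition}

\begin{proof}
Let $u_0=0$ for $x<0$ and $u_0=1+1/n$ on $(R_{n-1},R_n)$, where $R_0=0$ and $R_n\to\infty$ is
chosen inductively. Given $R_{n-1}$, continue the data by $1+1/n$ up to $+\infty$. For the far
field states $0$ and $1+1/n$, the pattern \eqref{multi} is a single shock. So by Theorem
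\ref{main} there is $L_n$ such that, at all large times, this solution rises by more than $1/2$
across an interval of length $L_n$. Fix such a time $t_n\ge n$ with $\theta(t_n)\ge nL_n$.

By Lemma \ref{wp} and Proposition \ref{P1}, if $R_n$ is large enough, the same rise occurs at
time $t_n$ for every continuation of the data beyond $R_n$ with values in $[0,2]$. But a
translate of $U(\cdot/\theta(t_n))$ rises by only $O(1/n)$ across an interval of length $L_n$.
\end{proof}

\section{Decay rates}

In this section $p>1$, and $f$ satisfies \eqref{flux}. After subtracting an affine function we
have $f=0$ on $[a,b]$. Let $v$ be the solution with data $\uR$. It is nondecreasing in $x$.

\begin{proposition}\label{riem}
In both cases of \eqref{cases}, $\|v(t)-\Um(t)\|_{L^\infty}\le C/\theta$ for $t\ge1$.
\end{proposition}

\begin{proof}
The solution $v$ depends only on the restriction of $f$ to $[u_-,u_+]$. In case (A) we may
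therefore change $f$ below $u_-$ so that $a=u_-$. Thus we assume $u_-\le a<b<u_+$. Write
$G=G_{[a,b]}$ and $k_0=(a+b)/2$, and let $U$ be as in \eqref{U}. In this proof $w$ and $m$
refer to $v$. Then $m(t,\cdot)$ is finite, concave and continuous on $[u_-,u_+]$.

\emph{Step 1: two gradient bounds.} By \eqref{G}, the function $Q_0:=\theta^{-p}G(k)/(p+1)$ satisfies
\[
\partial_tQ_0=-\frac p{(p+1)t}Q_0,\qquad-\kappa Q_0^{1/p}\partial_k^2Q_0=\frac p{(p+1)t}.
\]
Let $\cK$ be a compact interval containing $[u_-,u_+]$ in its interior, and choose $\nu>0$ with
$f''\ge2\nu$ on $\cK\setminus[a,b]$. For $\gamma\in\{1,\frac{2p}{p+1}\}$ and a large constant $L$, put
\[
\omega:=Lt^{-\gamma},\qquad s:=\frac{\gamma\,G'(a)}{p+1}\,\theta^{-p},\qquad
r:=\operatorname{dist}(k,[a,b]),
\]
\[
\Psi:=\gamma Q_0+\omega\ \text{ on }[a,b],\qquad
\Psi:=\omega-f(k)-\frac{s^2-(s-\nu r)_+^2}{2\nu}\ \text{ on }\cK\setminus[a,b].
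\]
Then $\Psi$, $\Psi_t$ and $\Psi_k$ are continuous. We check \eqref{super} for $t\ge1$. On $(a,b)$,
the convexity of $y\mapsto y^{1+1/p}$ and $\gamma\ge1$ give
\[
-\kappa\Psi^{1+1/p}\Psi_{kk}=\frac{p\gamma}{(p+1)t}\,\frac{\Psi^{1+1/p}}{Q_0^{1/p}}
\ge\frac{p\gamma}{(p+1)t}\Bigl(\gamma^{1+1/p}Q_0+\frac{p+1}p\gamma^{1/p}\omega\Bigr)\ge-\Psi_t .
\]
Outside $[a,b]$ we have $\Psi_{kk}\le-\nu$, and $\Psi_t\ge-\gamma\omega/t$ because $s$ is
decreasing. Since $s^2\le Ct^{-\gamma}$, we also have $\omega/2\le f+\Psi\le\omega$ there for
large $L$. So \eqref{super} holds as soon as $t\,\omega^{1/p}$ is large enough. This is the case
for large $L$, because $\gamma\le p$. The initial condition of Lemma \ref{barrier} at $t_0=1$ also
holds for large $L$, by Proposition \ref{P1}.

With $\gamma=1$, Lemma \ref{barrier} gives
\begin{equation}\label{shape}
\sigma(v_x)\le Q_0(t,v)+L/t\qquad\text{where }a\le v\le b .
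\end{equation}
With $\gamma=\frac{2p}{p+1}>1$, the function $\omega$ is integrable on $[1,\infty)$. So \eqref{mt},
continuity in $k$, and the comparison $w\ge kx-tf(k)$ give
\begin{equation}\label{mbound}
0\le m(t,k)+tf(k)\le C\qquad\text{for }k\in[u_-,a]\cup[b,u_+].
\end{equation}

\emph{Step 2: the contact wave.} The function $U(x/\theta)$ is the solution with Riemann data
$a,b$, and its integrated solution is $\theta\,\Gamma_{[a,b]}(x/\theta)$. By Lemma \ref{cross} (2),
$v(t)\succ U((\cdot-h)/\theta)$ for every $h$. By Lemma \ref{cross} (3), each $k\in(a,b)$ is then
attained by $v(t)$ at exactly one point $X(k)$, and $X(k)+\theta G'(k)$ is nonincreasing in $k$.

Since $m_k=-X$, the function $m(t,k)-\theta G(k)$ is convex on $[a,b]$. It is at most $C$, by
\eqref{mbound} at the two endpoints. It is nonnegative, because
$w\ge\theta\,\Gamma_{[a,b]}(x/\theta)$ by comparison. Its derivative at $k_0$ is $-X(k_0)$. Hence
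$|X(k_0)|\le C$.

Put $V(\xi):=v(t,X(k_0)+\theta\xi)$. By \eqref{shape},
\[
(p+1)\sigma(V')\le G(V)+(\Lambda-1)G(k_0)\quad\text{where }a\le V\le b,\qquad
\Lambda:=1+\frac{(p+1)L}{\theta\,G(k_0)} .
\]
Put $\tilde U:=k_0+\Lambda(U-k_0)$. Where $a\le\tilde U\le b$, \eqref{U} and the concavity of $G$ give
\[
(p+1)\sigma(\tilde U')=\Lambda^pG(U)\ge\Lambda G(U)\ge G(\tilde U)+(\Lambda-1)G(k_0).
\]
Separation of variables, together with Lemma \ref{cross} (3), yields $U\le\min\{V,b\}\le\tilde U$
for $\xi>0$, and $\tilde U\le\max\{V,a\}\le U$ for $\xi<0$. Since $|\tilde U-U|\le C/\theta$ and
$U$ is Lipschitz, we obtain
\begin{equation}\label{mid}
\bigl|\max\{a,\min\{v,b\}\}-U(x/\theta)\bigr|\le C/\theta .
\end{equation}

\emph{Step 3: the rarefaction waves.} Let $u^r(x/t)$ be the maximizer of $kx-tf(k)$ over
$[b,u_+]$. This is the rarefaction wave from $b$ to $u_+$. Suppose $k:=v(t,x)\ge b$, and put
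$k':=u^r(x/t)$. Since $w$ is convex in $x$, we have $m(t,k')\le m(t,k)-(k'-k)x$. So \eqref{mbound} gives
\[
\nu t(k-k')^2\le\bigl(k'x-tf(k')\bigr)-\bigl(kx-tf(k)\bigr)\le C .
\]
If $v(t,x)<b$, we apply this at a point to the right of $x$ where $v=b$, and use the monotonicity
of $u^r$. In both cases $|\max\{v,b\}-u^r(x/t)|\le Ct^{-1/2}\le C/\theta$. The function
$\min\{v,a\}$ is treated in the same way if $u_-<a$. Adding these estimates to \eqref{mid}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
By H\"older's inequality, $M(\delta)\le\|\phi_0\|_{L^q}^q\delta^{1-q}$. So Lemma \ref{double}
applies to $u$ and $v$, with $M=C\delta^{1-q}$, for every $\delta>0$. It suffices to consider large $t$.

\emph{Case} (A). Taking $\delta=t^{-\alpha}$ in Lemma \ref{double} gives $|u-v|\le Ct^{-\alpha}$.
Since $\alpha\le1/(p+1)$, Proposition \ref{riem} finishes this case.

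\emph{Case} (B). Fix $\delta_0>0$ with $4\delta_0<\min\{a-u_-,u_+-b\}$. By Theorem \ref{main}
there are $T$ and $R$ such that
\[
\uR(x-R)-\delta_0\le u(T,x)\le\uR(x+R)+\delta_0 .
\]
Let $\Um^\pm$ be the patterns for the far field states $(u_-\pm\delta_0,u_+\pm\delta_0)$. Their first
derivatives in $t$ and $x$ are $O(1/\theta)$. So Lemma \ref{cross} (1) and Proposition \ref{riem} give
\[
\Um^--C/\theta\le u\le\Um^++C/\theta .
\]
Both $\Um^\pm$ equal $\Um$ for $f'(u_-+\delta_0)\le x/t\le f'(u_+-\delta_0)$. This proves the
estimate in that region.

By symmetry it remains to treat $x/t>f'(u_+-\delta_0)$. For large $t$, Theorem \ref{main} gives
$u\ge u_+-2\delta_0$ and $|u-v|\le\delta_0$ there. Choose $\chi\ge0$ in
$C_c^\infty(a-\delta_0,b+\delta_0)$ with $\chi''<0$ on $[a,b]$. For small $\eta>0$, Lemma
\ref{oleinik} applies with $\tilde f=f-\eta\chi$, and it gives
\[
u_x\le C_1/t\qquad\text{where }u\ge b+\delta_0 .
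\]
Suppose $|u-v|(t,x)=\delta+h$ with $h>0$. Use the interval of length $ht/C_1$ to the left of $x$
if $u>v$ at $x$, and to the right of $x$ otherwise. Since $v$ is nondecreasing, the integral of
$u-v$ over this interval exceeds $\delta\,ht/C_1$ in absolute value by at least $h^2t/(2C_1)$.
By \eqref{osc}, $h^2t\le C\delta^{1-q}$. The choice $\delta=t^{-1/(q+1)}$ gives
$|u-v|\le Ct^{-1/(q+1)}$, and Proposition \ref{riem} completes the estimate.

\emph{Optimality of the exponent $1/(p+1)$.} Take smooth data $u_0\ge\uR(\cdot+R)$ with $\phi_0$
compactly supported. By Proposition \ref{riem}, for large $t$,
\[
u(t,0)\ge v(t,R)\ge\Um(t,0)+\bigl(\tfrac12RU'(0)-C\bigr)/\theta .
\]
Here $C$ is independent of $R$, and we choose $R$ large.

\emph{Optimality of the other two exponents.} Let $\psi\in C_c^\infty$ satisfy $0\le\psi\le1$ and
$\psi=1$ on $[0,1]$. Put $h_n:=2^{-n}$ and $L_n:=n^{-2}h_n^{-q}$, and
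\[
\bar u:=u_-,\quad T_n:=L_n^{p+1}h_n^{1-p}\quad\text{in case (A)};\qquad
\bar u:=u_+,\quad T_n:=L_n/h_n\quad\text{in case (B)}.
\]
The solution with data $\bar u+h_n\psi(x/L_n)$ has the form
$\bar u+h_nz_n\bigl(t/T_n,(x-f'(\bar u)t)/L_n\bigr)$. Here $z_n$ solves \eqref{eq} with data $\psi$,
viscosity coefficient $\mu T_nh_n^{p-1}L_n^{-p-1}$, and flux
\[
k\mapsto\frac{T_n}{L_nh_n}\bigl[f(\bar u+h_nk)-f(\bar u)-f'(\bar u)h_nk\bigr].
\]
In both cases the coefficient, and the flux on $[0,1]$, are bounded as $n\to\infty$. By \eqref{mod}
there is $\tau>0$ such that $\int_0^1z_n(\tau,x)\,dx\ge1/2$ for all $n$.

Now take
\[
u_0(x):=\tilde u_0(x)+\sum_nh_n\psi\bigl((x-y_n)/L_n\bigr),
\]
where $\tilde u_0\ge\uR$ is smooth and equals $\uR$ outside a bounded set. The bumps have disjoint
supports, with $y_n\to-\infty$ in case (A) and $y_n\to+\infty$ in case (B). Then
$\phi_0\in L^q\cap L^\infty$ and $\partial_xu_0\in L^{p+1}$.

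By Lemma \ref{cross} (1), $u$ is at least the solution whose data are $\uR$ plus the $n$-th bump
alone. If $|y_n|$ is large enough, Lemma \ref{wp} shows that this solution exceeds $\bar u+h_n/4$ at
time $t_n:=\tau T_n$, at some point where $\Um=\bar u$. Thus
$\|u(t_n)-\Um(t_n)\|_{L^\infty}\ge h_n/4$. Up to a power of $n$, the time $t_n$ is a constant multiple
of $h_n^{-((q+1)p+q-1)}$ in case (A), and of $h_n^{-(q+1)}$ in case (B). This excludes every larger
exponent.
\end{proof}

\end{document}
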